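\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frA}{\mathfrak A}
\newcommand{\frd}{\mathfrak d}
\newcommand{\Jac}{\mathfrak j}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
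\newcommand{\mom}{\widehat\omega}
\newcommand{\grom}[1]{\omega^{\mathrm{GR}}_{#1}}
\newcommand{\kj}{k^\diamond}
\newcommand{\MIj}[1]{\mathcal J^\diamond\big(#1\big)}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Jacobian discrepancies and the order of the dualizing sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fernex and Docampo showed that, on a normal variety, the functions
multiplying the dualizing sheaf into the Grauert--Riemenschneider sheaf
form a Jacobian multiplier ideal. We give a short proof of their theorem,
and of its version for pairs, by computing the order of vanishing of the
dualizing sheaf along a divisor. The computation rests on the adjunction
formula and generic smoothness. It does not use normality, so the formula
extends to all varieties, which answers a question of Niu and Ulrich. The
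characterizations of rational and Du Bois singularities by discrepancies
follow from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{dFD14}, which appears below, in a more general form, as Theorem~B. We
first explain where the theorem comes from.

Let $f\colon Y\to X$ be a resolution of a normal Cohen--Macaulay variety.
By a criterion of Kempf \cite{KKMS73}, the singularities of $X$ are
rational exactly when the local sections of $\om_X$ acquire no poles on
$Y$. Kov\'acs, Schwede and Smith \cite{KSS10} found a similar criterion,
with logarithmic poles, for Du Bois singularities. When $\om_X$ is
invertible these are conditions on discrepancies. De Fernex and Docampo
discovered that they can always be expressed in this way, with the help of
two invariants. One is the \emph{Jacobian discrepancy}
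\[
\kj_E(X):=\ord_E(\Jac_f)-\ord_E(\Jac_X)
\]
of a prime divisor $E\subset Y$, formed from the Jacobian ideals of $f$ and
of $X$. The other is the \emph{lci-defect ideal} $\frd_X$, which goes back
to Kawakita \cite{Kaw08} and compares $\om_X$ with the dualizing sheaves of
the reduced, locally complete intersection schemes $V\supset X$ of the same
dimension.

Our starting point is that the two invariants add up to the least order of
vanishing along $E$ of a local section of $\om_X$, viewed as a rational
form on $Y$.

\begin{thmA}
For every prime divisor $E$ over a variety $X$,
\[
\ord_E(\om_X)=\kj_E(X)+\ord_E(\frd_X).
\]
\end{thmA}

The numbers on the right are the coefficients that define the Jacobian
multiplier ideal $\MIj{\frd_X^{-1}}$. The numbers on the left decide which
functions clear the poles on $Y$ of all sections of $\om_X$. The main
theorem follows at once.

\begin{thmB}
Let $X$ be a variety and $f\colon Y\to X$ any resolution. Then
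\[
\big(f_*\om_Y:\om_X\big)=\MIj{\frd_X^{-1}},
\]
the colon being taken in the sheaf of rational functions. If $X$ is normal,
this colon is the usual colon ideal in $\cO_X$.
\end{thmB}

For normal varieties this is Theorem~C of \cite{dFD14}. We prove directly
the version for pairs, which is Theorem~6.15 of that paper, see
Theorem~\ref{t:main}. For non-normal $X$, Niu and Ulrich proved the
inclusion $\MIj{\cO_X}\cdot\om_X\subset f_*\om_Y$, and asked in
Remark~2.6(2) of \cite{NU14} whether the sharper result involving $\frd_X$
could be extended as well. Theorem~B shows that it can; the reducible
schemes that they also allow are covered in Remark~\ref{r:reducible}.

\medskip

The proof in \cite{dFD14} works with one general $V$. By means of the Nash
blow-up, the colon is written as a multiplier ideal built from two ideals
attached to $V$, and the main effort goes into replacing these by $\Jac_X$
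and $\frd_X$. This takes a comparison of integral closures in different
embeddings, semi-continuity in a family of complete intersections,
transversality in codimension one between $X$ and its residual in $V$, and
the birational transformation rule for multiplier ideals.

None of these steps is needed here. We regard all canonical sheaves as
sheaves of rational forms, and write $\mom_X$ for the one generated by the
K\"ahler forms. Each $V$, general or not, gives a relation between $\om_X$
and $\mom_X$, and the sum of these relations is
\begin{equation}\label{eq:intro}
\Jac_X\cdot\om_X=\frd_X\cdot\mom_X.
\end{equation}
Taking orders along $E$ gives Theorem~A.

The ingredients have a history. The two facts on Jacobian ideals that we
use (Lemma~\ref{l:jac}) are known, see Section~2 of \cite{Kaw08} and
Section~9 of \cite{EM09}. They are also inputs to the original proof, and
we prove them here. The idea of summing over $V$ is found in
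\cite{Kaw08,EM09} for $\Q$-Gorenstein varieties, and in \cite{Niu15} for
Gorenstein ones. Closest to us, versions of \eqref{eq:intro} occur in
passing in two proofs: on the blow-up of $\om_X$ in the proof of
Proposition~2.6 of \cite{dFD14}, where it serves to compare embeddings,
and, for finitely many $V$, at the end of the proof of Theorem~2.5 of
\cite{NU14}, where it is weakened to an inclusion. Orders of divisorial
sheaves along valuations are used systematically in \cite{dFH09}; see also
the $\om$-multiplier ideals of \cite{Shi17}. What this note adds is the
observation that \eqref{eq:intro}, kept as an equality and read one divisor
at a time, proves the whole theorem.

\medskip

Schemes are separated and of finite type over $\C$, and varieties are
reduced and irreducible. A \emph{prime divisor over} $X$ is a prime divisor
on a resolution of $X$.

\section{Canonical sheaves}
\label{s:can}

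In this section we realize three sheaves inside the space of rational forms
and compare them. Throughout, $X$ is a variety of dimension $n$ with
function field $K$, and $\Om^n_K$ is the one-dimensional $K$-vector space
of rational $n$-forms. We treat $K$ and $\Om^n_K$ as constant sheaves.

\subsection{The lci-defect ideal}

As in \cite{Kaw08,dFD14}, the construction is local on $X$. We assume that
$X$ is affine, and return to this point in \S\ref{ss:glue}. The letter $V$
will always stand for a reduced, locally complete intersection scheme of
pure dimension $n$ containing $X$ as a closed subscheme.

We use the standard properties of dualizing sheaves. They are compatible
with restriction to open sets, torsion free on varieties, and equal to
$\Om^n$ on the smooth locus, and
$\om_X=\mathcal{H}om_{\cO_V}(\cO_X,\om_V)$. If $V$ has codimension $e$ and
ideal $I_V$ in a smooth variety $M$, then the adjunction formula
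\[
\om_V\cong\om_M|_V\otimes\big(\textstyle\bigwedge^e I_V/I_V^2\big)^{-1}
\]
holds, and over the smooth locus of $V$ it is, up to sign, the isomorphism
given by the conormal sequence (cf.\ Proposition~II.8.20 and
Theorem~III.7.11 of \cite{Har77}).

Let $\mom_X$ be the image of $\Om_X^n\to\Om^n_K$. Since $X$ is a component
of the reduced scheme $V$, some dense smooth open subset of $X$ is also
open in $V$. On this set both $\om_X$ and the line bundle $\om_V|_X$ are
equal to $\Om^n$, and the natural map $\om_X\to\om_V|_X$ is the identity.
Thus $\mom_X$, $\om_X$ and $\om_V|_X$ are subsheaves of $\Om^n_K$, and the
natural map is an inclusion $\om_X\subset\om_V|_X$.

\begin{defi}
Let $\frd_{X,V}\subset\cO_X$ be the ideal such that
\begin{equation}\label{eq:def}
\om_X=\frd_{X,V}\cdot\om_V|_X.
\end{equation}
The \emph{lci-defect ideal} is $\frd_X:=\sum_V\frd_{X,V}$.
\end{defi}

\subsection{Jacobian ideals}

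The Jacobian ideal of $X$ is $\Jac_X=\operatorname{Fitt}^n(\Om_X)$. If
$X\subset\A^{n+e}$ has ideal $I$, then $\Jac_X$ is generated by the maximal
minors of the matrices $(\partial g_i/\partial x_j)|_X$, where
$g_1,\dots,g_e\in I$. We define $\Jac_V$ in the same way, and write
$\Jac_V|_X$ for its image in $\cO_X$. The next lemma says that $\Jac_X$ is
obtained from $\mom_X$ exactly as $\frd_X$ is obtained from $\om_X$.

\begin{lem}\label{l:jac}
With the above notation:
\begin{enumerate}
\item[(a)] $\mom_X=\Jac_V|_X\cdot\om_V|_X$ for every $V$;
\item[(b)] $\Jac_X=\sum_V\Jac_V|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Locally, $V$ is defined in an open subset of some $\A^{n+e}$ by $e$
equations $g_1,\dots,g_e$. Their differentials form a basis of the conormal
space at the generic point of $X$, so wedging with
$dg_1\wedge\dots\wedge dg_e$ gives an isomorphism from $\Om^n_K$ to
$K\,dx_1\wedge\dots\wedge dx_{n+e}$. By adjunction, $\om_V|_X$ is generated
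by the form $\eta$ which is sent to $dx_1\wedge\dots\wedge dx_{n+e}$. Hence
on $X$ we have
\[
dx_{j_1}\wedge\dots\wedge dx_{j_n}=\pm\Delta_{j_1,\dots,j_n}\cdot\eta,
\]
where $\Delta_{j_1,\dots,j_n}$ is the minor of
$(\partial g_i/\partial x_j)$ that omits the columns $j_1<\dots<j_n$. The
forms on the left generate $\mom_X$, and the minors generate $\Jac_V|_X$.

(b) Since $\Om_V|_X\to\Om_X$ is surjective, $\Jac_V|_X\subset\Jac_X$ for
every $V$. For the other inclusion, let $X\subset\A^{n+e}$ have ideal $I$,
and take $g_1,\dots,g_e\in I$ whose Jacobian matrix has a maximal minor
that is not identically zero on $X$. It is enough to find a $V$ defined by
equations $h_i\equiv g_i\pmod{I^2}$, since the $h_i$ and the $g_i$ then
have the same Jacobian matrix along $X$.

Let $q_1,\dots,q_s$ generate $I^2$. For $t=(t_{ik})\in\A^{es}$, let
$V_t\supset X$ be defined by
\[
h_i:=g_i+\sum_k t_{ik}\,q_k,\qquad i=1,\dots,e.
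\]
At a point $x\notin X$ some $q_k$ is nonzero, and near $x$ the equations
$h_i=0$ can be solved for $t_{1k},\dots,t_{ek}$. They therefore define a
smooth subscheme of dimension $n+es$ in
$(\A^{n+e}\setminus X)\times\A^{es}$. By generic smoothness
(Corollary~III.10.7 of \cite{Har77}), its fiber $V_t\setminus X$ over a
general $t$ is empty or smooth of dimension $n$. For such $t$, the scheme
$V_t$ has dimension $n$, so it is a complete intersection. It is smooth at
the generic point of $X$ too, by the choice of the $g_i$. Being
Cohen--Macaulay and generically reduced, $V_t$ is reduced.
\end{proof}

\subsection{Non-affine varieties}\label{ss:glue}

To speak of $\frd_X$ on an arbitrary variety, one should know that the
ideals defined on its affine open sets glue. This is implicit in
\cite{dFD14}. We include a verification, which plays no other role in the
proof.

\begin{prop}\label{p:glue}
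The stalk of $\frd_X$ at a point $p$ depends only on the local ring
$R=\cO_{X,p}$.
\end{prop}

\begin{proof}
Choose a surjection $\pi\colon R^{n+e}\to\Om_{X,p}$. Its kernel has rank
$e$, so wedging with any $e$ elements of the kernel gives a linear form
$\Om^n_K\to\bigwedge^{n+e}K^{n+e}=K$. Let $\Lambda$ be the $R$-module
spanned by these linear forms. It is unaffected by a change of basis of
$R^{n+e}$, or by the addition of a summand $R$ mapping to zero. Any two
surjections are related by such operations, so, just like a Fitting ideal,
$\Lambda$ is independent of $\pi$.

In the notation of the proof of Lemma~\ref{l:jac}(a), each $V$ gives an
element $\sigma\mapsto\sigma/\eta$ of $\Lambda$, which maps $\om_{X,p}$
onto the stalk of $\frd_{X,V}$. These elements span $\Lambda$. Indeed, if
$\pi$ comes from an embedding $X\subset\A^{n+e}$, then $\Lambda$ is spanned
by the linear forms attached to the products
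$dg_1\wedge\dots\wedge dg_e$ with $g_i\in I$, and each nonzero one arises
from some $V$ by the proof of Lemma~\ref{l:jac}(b). Therefore
$\frd_{X,p}=\sum_{\lambda\in\Lambda}\lambda(\om_{X,p})$.
\end{proof}

\section{Discrepancies}
\label{s:discr}

This section contains the proof of Theorem~A. The variety $X$ is now
arbitrary.

\subsection{Orders of vanishing}

Let $E$ be a prime divisor on a resolution $f\colon Y\to X$, and let
$p\in X$ be the image of its generic point. Rational functions and rational
$n$-forms, viewed on $Y$, have an order along $E$. For a nonzero coherent
subsheaf $\cF$ of $K$ or of $\Om^n_K$, we let $\ord_E(\cF)$ be the least
order of an element of $\cF_p$. The minimum is attained on any set of
generators, and so
$\ord_E(\fra\cdot\cF)=\ord_E(\fra)+\ord_E(\cF)$ for every nonzero ideal
$\fra\subset\cO_X$.

The Jacobian ideal of $f$ is $\Jac_f=\operatorname{Fitt}^0(\Om_{Y/X})$;
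equivalently, the map $f^*\Om^n_X\to\om_Y$ has image $\Jac_f\cdot\om_Y$.
Thus $\ord_E(\Jac_f)=\ord_E(\mom_X)$, and the Jacobian discrepancy is
\begin{equation}\label{eq:k}
\kj_E(X)=\ord_E(\mom_X)-\ord_E(\Jac_X).
\end{equation}

\subsection{The order of the dualizing sheaf}

We now compare \eqref{eq:def} with Lemma~\ref{l:jac}.

\begin{thm}\label{t:ord}
On every variety $X$ we have $\Jac_X\cdot\om_X=\frd_X\cdot\mom_X$. In
particular, for every prime divisor $E$ over $X$,
\[
\ord_E(\om_X)=\kj_E(X)+\ord_E(\frd_X).
\]
\end{thm}

\begin{proof}
We may assume that $X$ is affine. By \eqref{eq:def} and
Lemma~\ref{l:jac}(a), every $V$ satisfies
\[
\Jac_V|_X\cdot\om_X
=\Jac_V|_X\cdot\frd_{X,V}\cdot\om_V|_X
=\frd_{X,V}\cdot\mom_X
\]
inside $\Om^n_K$. Summing over $V$ and using Lemma~\ref{l:jac}(b) gives the
first formula. The second follows by taking orders along $E$ and
using~\eqref{eq:k}.
\end{proof}

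\section{Multiplier ideals}
\label{s:mult}

Here we recall the sheaves that appear in the main theorem, and prove it.

\subsection{Sheaves attached to a pair}

An \emph{$\R$-ideal} on $X$ is a finite formal product
$\frA=\prod\fra_k^{c_k}$ of nonzero ideal sheaves, with real exponents of
either sign. We set $\ord_E(\frA)=\sum c_k\ord_E(\fra_k)$. By a \emph{log
resolution} of $(X,\frA)$ we mean a log resolution of $X$ and of the ideal
$\Jac_X\cdot\prod\fra_k$.

\begin{defi}[cf.\ \cite{dFD14,EIM11}]
Given a log resolution $f\colon Y\to X$ of $(X,\frA)$, the \emph{Jacobian
multiplier ideal} and the \emph{Grauert--Riemenschneider sheaf} of the pair
are
\begin{align*}
\MIj{\frA}&:=f_*\cO_Y\Big(\sum_{E\subset Y}
\big(\kj_E(X)-\rd{\ord_E(\frA)}\big)E\Big)\subset K,\\
\grom{(X,\frA)}&:=f_*\om_Y\Big(-\sum_{E\subset Y}\rd{\ord_E(\frA)}\,E\Big)
\subset\Om^n_K.
\end{align*}
\end{defi}

Both sheaves are independent of $f$, although we do not need this: the
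theorem below is proved on each log resolution. For $\frA=\cO_X$ the second
sheaf is $f_*\om_Y$, which is the same for all resolutions by the
birational invariance of regular $n$-forms.

\subsection{The colon formula}

For subsheaves $\cF,\cG\subset\Om^n_K$, we denote by $(\cF:\cG)\subset K$
the sheaf of rational functions $\phi$ such that $\phi\cdot\cG\subset\cF$.

\begin{thm}\label{t:main}
For every $\R$-ideal $\frA$ on a variety $X$,
\[
\big(\grom{(X,\frA)}:\om_X\big)=\MIj{\frA\cdot\frd_X^{-1}}.
\]
\end{thm}

\begin{proof}
Let $f\colon Y\to X$ be a log resolution of $(X,\frA\cdot\frd_X^{-1})$, let
$U\subset X$ be an affine open set, and let $\phi\in K$ be nonzero. With $E$
ranging over the prime divisors of $f^{-1}(U)$, we have
\begin{align*}
\phi\cdot\om_X(U)\subset\grom{(X,\frA)}(U)
&\iff \ord_E(\phi)+\ord_E(\om_X)\ge\rd{\ord_E(\frA)}\ \text{ for all }E\\
&\iff \ord_E(\phi)+\kj_E(X)\ge\rd{\ord_E(\frA\cdot\frd_X^{-1})}
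\ \text{ for all }E\\
&\iff \phi\in\MIj{\frA\cdot\frd_X^{-1}}(U).
\end{align*}
The first equivalence holds because $\om_X(U)$ generates $\om_X$ on $U$.
The second is Theorem~\ref{t:ord}, as $\ord_E(\frd_X)$ is an integer. The
third is the definition.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The formula is the case $\frA=\cO_X$. If $X$ is normal, then $\om_X$
consists of the forms that are regular in codimension one, so it contains
$f_*\om_Y$. A section $\phi$ of the colon then satisfies
$\phi\cdot\om_X\subset\om_X$. Hence $\phi$ is integral over $\cO_X$, and
thus regular.
\end{proof}

\begin{rmk}\label{r:reducible}
Theorems~\ref{t:ord} and~\ref{t:main} hold for every reduced scheme $X$ of
pure dimension $n$. One takes for $K$ the product of the function fields of
the components, and asks that ideals be nonzero on each component. Only one
point needs attention: the construction in Lemma~\ref{l:jac}(b) now applies
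to the tuples $g=(g_1,\dots,g_e)$ whose Jacobian matrix has generic rank
$e$ on every component. These tuples suffice, both there and in
Proposition~\ref{p:glue}. Indeed, general linear combinations of generators
of $I$ give one such tuple $g'$, and for arbitrary $g$ the tuple $g+cg'$
has the same property for all but finitely many $c\in\C$. The product
$\bigwedge_i d(g_i+cg'_i)$ is a polynomial in $c$ of degree at most $e$, so
its value at $c=0$ is a linear combination of its values at $e+1$ such~$c$.
\end{rmk}

\section{Rational and Du Bois singularities}
\label{s:rat}

We close by recovering the applications given in Section~7 of \cite{dFD14}.
Let $X$ be a normal variety, and let $f\colon Y\to X$ be a log resolution
with reduced exceptional divisor $F$.

\subsection{Normal varieties}

We quote two criteria. By \cite{KKMS73}, $X$ has rational singularities if
and only if it is Cohen--Macaulay and $f_*\om_Y=\om_X$. By Theorems~1.1
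and~3.8 of \cite{KSS10}, if $X$ is Du Bois then $f_*\om_Y(F)=\om_X$, and
this equality implies that $X$ is Du Bois when $X$ is Cohen--Macaulay.

A pair $(X,\frA)$ is called \emph{J-canonical} if
$\kj_E(X)-\ord_E(\frA)\ge0$ for all exceptional prime divisors $E$ over
$X$, and \emph{log J-canonical} if $\kj_E(X)-\ord_E(\frA)\ge-1$ for all
prime divisors $E$ over $X$.

\begin{cor}[de Fernex--Docampo]\label{c:rat}
If $X$ has rational (resp., Du Bois) singularities, then $(X,\frd_X^{-1})$
is J-canonical (resp., log J-canonical). For Cohen--Macaulay $X$, both
implications are equivalences.
\end{cor}

\begin{proof}
Since $X$ is normal, $\ord_E(\om_X)=0$ when $E$ is not exceptional. By
Theorem~\ref{t:ord}, the pair is therefore J-canonical (resp., log
J-canonical) if and only if $\ord_E(\om_X)\ge0$ (resp., $\ge-1$) for all
$E$ over $X$. It is enough to test this on the components of $F$, because
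regular forms, and forms with logarithmic poles along a simple normal
crossing divisor, pull back to forms of the same kind. As
$f_*\om_Y\subset f_*\om_Y(F)\subset\om_X$, the two conditions amount to
$f_*\om_Y=\om_X$ and $f_*\om_Y(F)=\om_X$, and the quoted criteria apply.
\end{proof}

\subsection{The \texorpdfstring{$\Q$}{Q}-Gorenstein case}

Suppose that $rK_X$ is Cartier, and work locally on $X$. The
\emph{lci-defect ideal of level $r$} is $\frd_{r,X}=\sum_V\frd_{r,X,V}$,
where $\cO_X(rK_X)=\frd_{r,X,V}\cdot(\om_V|_X)^{\otimes r}$ inside
$(\Om^n_K)^{\otimes r}$. The following is Theorem~A of \cite{dFD14}.

\begin{cor}[de Fernex--Docampo]
If $X$ has rational (resp., Du Bois) singularities, then
$(X,\frd_{r,X}^{1/r}\cdot\frd_X^{-1})$ is canonical (resp., log canonical).
For Cohen--Macaulay $X$, both implications are equivalences.
\end{cor}

\begin{proof}
A local generator of $\cO_X(rK_X)$ has order $r\,k_E(X)$ along $E$, where
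$k_E(X)$ is the usual discrepancy. By Lemma~\ref{l:jac} and \eqref{eq:k},
the largest value of $\ord_E(\om_V|_X)$, as $V$ varies, is $\kj_E(X)$.
Hence $\frac1r\ord_E(\frd_{r,X})=k_E(X)-\kj_E(X)$, that is,
\[
k_E(X)-\ord_E\big(\frd_{r,X}^{1/r}\cdot\frd_X^{-1}\big)
=\kj_E(X)-\ord_E\big(\frd_X^{-1}\big).
\]
The statement is now a rewording of Corollary~\ref{c:rat}.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[dFD14]{dFD14}
T.~de Fernex and R.~Docampo, \emph{Jacobian discrepancies and rational
singularities}, J. Eur. Math. Soc. \textbf{16} (2014), 165--199. Numbering
as in arXiv:1106.2172.

\bibitem[dFH09]{dFH09}
T.~de Fernex and C.~D. Hacon, \emph{Singularities on normal varieties},
Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[EIM11]{EIM11}
L.~Ein, S.~Ishii and M.~Musta\c{t}\u{a}, \emph{Multiplier ideals via Mather
discrepancy}, arXiv:1107.2192.

\bibitem[EM09]{EM09}
L.~Ein and M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities},
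Algebraic geometry, Seattle 2005, Part~2, Proc. Sympos. Pure Math.
\textbf{80}, Amer. Math. Soc., 2009, 505--546.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics
\textbf{52}, Springer, 1977.

\bibitem[Kaw08]{Kaw08}
M.~Kawakita, \emph{On a comparison of minimal log discrepancies in terms of
motivic integration}, J. Reine Angew. Math. \textbf{620} (2008), 55--65.

\bibitem[KKMS73]{KKMS73}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Mathematics \textbf{339}, Springer, 1973.

\bibitem[KSS10]{KSS10}
S.~Kov\'acs, K.~Schwede and K.~E. Smith, \emph{The canonical sheaf of Du
Bois singularities}, Adv. Math. \textbf{224} (2010), 1618--1640.

\bibitem[Niu15]{Niu15}
W.~Niu, \emph{Vanishing theorems for Mather--Jacobian multiplier ideals on
a Gorenstein projective variety}, arXiv:1508.02361.

\bibitem[NU14]{NU14}
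W.~Niu and B.~Ulrich, \emph{A note on Mather--Jacobian multiplier ideals},
arXiv:1404.5092. References are to the arXiv version.

\bibitem[Shi17]{Shi17}
K.~Shibata, \emph{Rational singularities, $\omega$-multiplier ideals, and
cores of ideals}, Michigan Math. J. \textbf{66} (2017), 309--346.

\end{thebibliography}

\end{document}
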